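\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
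\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Subproduct systems with irreducible fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study subproduct systems whose fibers are irreducible modules over an arbitrary compact quantum group. We prove that their Toeplitz algebras are always nuclear, give a complete set of relations for them, and identify the gauge-invariant subalgebras with end compactifications. If the quantum dimensions of the fibers grow purely exponentially and the underlying graded algebra has finite global dimension, then the Toeplitz algebra is equivariantly $KK$-equivalent to $\C$. The last statement holds in fact for every gapped subproduct system of finite global dimension, with any number of relations of any degrees, and its proof does not use the Baum--Connes conjecture. This extends results of Habbestad and Neshveyev on Temperley--Lieb subproduct systems.
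\end{abstract}

\maketitle

\section*{Introduction}

A homogeneous ideal $\I\subset\C\langle X_1,\dots,X_m\rangle$ determines a graded algebra $A=\C\langle X_1,\dots,X_m\rangle/\I$ and a subproduct system $H_n=\I_n^\perp\subset(\C^m)^{\otimes n}$ in the sense of \cite{SS,BM}. The operators $S_i$ of left multiplication by $X_i$ on $\bigoplus_nH_n$ generate the Toeplitz algebra $\TT$, and the quotient of $\TT$ by the compact operators is the Cuntz--Pimsner algebra $\OO$ of Viselter~\cite{Vi}. The relations among the operators $S_i$ are known by construction. Those involving both $S_i$ and $S_j^*$ are hidden in the projections onto the spaces $H_n$, which can rarely be computed.

Habbestad and Neshveyev~\cite{HN1} analyzed the case where the $H_n$ are the irreducible modules over a free orthogonal quantum group, which includes Arveson's $2$-shift~\cite{Ar} and the examples of Arici and Kaad~\cite{AK}. They proved that $\TT$ is nuclear and equivariantly $KK$-equivalent to $\C$, found defining relations for it, and identified its gauge-invariant part with the end compactification of Vaes and Vergnioux~\cite{VV}. In~\cite{HN2} they extended the first three results to all Temperley--Lieb polynomials. The proofs depend on Wenzl's recursion, on monoidal equivalence with $SU_q(2)$ or $U_q(2)$, and on the Baum--Connes conjecture for the duals of these quantum groups~\cite{Vo}.

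Since then, Arici and Ge~\cite{AG} have studied free products of quadratic subproduct systems. Bhattacharjee, Giselsson and Neshveyev~\cite{BGN} have considered the systems of highest weight modules over the Drinfeld--Jimbo deformations $G_q$. They determine $\OO$ and construct the compactification assuming a conjecture on Clebsch--Gordan coefficients, which they verify for $SU(N)$ and weights that are regular or multiples of the first fundamental weight. An inductive limit description of the gauge-invariant part of $\OO$ was proposed earlier, for all subproduct systems, by Andersson~\cite{An}, but his argument has gaps, see the introduction to~\cite{BGN}.

In this paper the compact quantum group $G$ is arbitrary. We show that nuclearity, a presentation of $\TT$ and the compactification all follow from irreducibility of the $G$-modules $H_n$ alone. The $KK$-equivalence with $\C$ does not, and we derive it from a homological property of~$A$.

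\smallskip

In Section~\ref{sec:balanced} we observe that, by Schur's lemma, a weighted sum $\sum_i\rho_iS_i^*S_i$ acts on $H_n$ as the scalar $r_n=\dim_qH_{n+1}/\dim_qH_n$. We show that this forces $r_n$ to decrease to a limit $\lambda$, and that the differences $r_n-\lambda$ control the relative position of the projections onto the fibers. This estimate takes over the role of explicit formulas.

In Section~\ref{sec:algebras} we prove that this one relation, together with those valid in every subproduct system, defines $\TT$ and $\OO$ (Theorem~\ref{thm:relations}). In Section~\ref{sec:gauge} we identify the gauge-invariant subalgebra and prove nuclearity (Theorem~\ref{thm:gauge}). We also show that the action of $G$ on $\OO$ is reduced, which for irreducible fibers answers a question raised in~\cite[Section~2]{HN1}.

Sections~\ref{sec:cuts} and~\ref{sec:K} concern $K$-theory. The main result, Theorem~\ref{thm:KK}, says that $\C\to\TT$ is a $KK^G$-equivalence whenever $A$ has finite global dimension and the system is gapped, a condition familiar from quantum spin chains. Irreducibility is not needed here, and $G$ may be trivial. When the fibers are irreducible, the system is gapped as soon as $\lambda^{-n}\dim_qH_n$ is bounded. The proof also applies to the Temperley--Lieb systems with $q=1$, so it recovers the $KK$-equivalences of~\cite{HN1,HN2} in full. For gapped Koszul systems, finite global dimension is also necessary for a gauge-equivariant equivalence (Corollary~\ref{cor:converse}). One would like to have this characterization for all systems with irreducible fibers. We have not been able to remove the gap assumption from one implication, nor Koszulity from the other.

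\section{Balanced subproduct systems}\label{sec:balanced}

Let $H$ be a Hilbert space with an orthonormal basis $\xi_1,\dots,\xi_m$. We identify its tensor algebra with $\C\langle X_1,\dots,X_m\rangle$. By a subproduct system $\HH$ we mean a sequence of nonzero subspaces $H_n\subset H^{\otimes n}$ such that $H_0=\C$, $H_1=H$ and $H_{k+l}\subset H_k\otimes H_l$. Then $\I=\bigoplus_nH_n^\perp$ is an ideal, and $A$ denotes the quotient algebra. Let $f_n$ be the projection $H^{\otimes n}\to H_n$. The Toeplitz algebra~$\TT$ is the unital C$^*$-algebra of operators on $\F=\bigoplus_nH_n$ generated by
$$
S_i\zeta=f_{n+1}(\xi_i\otimes\zeta),\qquad\zeta\in H_n.
$$
If $e_n$ is the projection $\F\to H_n$, then $\sum_iS_iS_i^*=1-e_0$. Hence $\K(\F)\subset\TT$, and we put $\OO=\TT/\K(\F)$. The gauge action $S_i\mapsto zS_i$ of $\T$ has fixed point algebras $\TT^{(0)}$ and $\OO^{(0)}$.

Given a compact quantum group $G$, we say that $\HH$ is $G$-equivariant if $H$ is a unitary $G$-module and every $H_n$ is a submodule of $H^{\otimes n}$. The resulting representation $U$ on $\F$ defines an action $\alpha(x)=U(x\otimes1)U^*$ on $\TT$, which commutes with the gauge action and descends to $\OO$, see~\cite[Section~2]{HN1}. We say that $\HH$ has irreducible fibers if all the $G$-modules $H_n$ are irreducible.

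\begin{definition}
A subproduct system is \textbf{balanced} if, for some choice of the orthonormal basis, there are numbers $\rho_i>0$ and $r_n>0$ such that
\begin{equation}\label{eq:balanced}
\sum^m_{i=1}\rho_iS_i^*S_i=r_n1\quad\text{on}\quad H_n\qquad(n\ge0).
\end{equation}
We then put $d_n=r_0r_1\cdots r_{n-1}$.
\end{definition}

The name refers to balanced metrics in K\"ahler geometry, which were connected with subproduct systems in~\cite{An}.

\begin{lemma}
A subproduct system with irreducible fibers is balanced, with $d_n=\dim_qH_n$.
\end{lemma}

\bp
The categorical partial trace $\End_G(H\otimes H_n)\to\End_G(H_n)$ has the form $\Tr(\rho\,\cdot)\otimes\mathrm{id}$ for a positive invertible $\rho\in B(H)$, which is the Woronowicz operator or its inverse depending on conventions~\cite[Section~2.2]{NT}. Choose the basis so that $\rho\xi_i=\rho_i\xi_i$. The intertwiner $f_{n+1}$ on $H\otimes H_n$ has matrix $(S_i^*S_j|_{H_n})_{i,j}$, so its partial trace is the left hand side of~\eqref{eq:balanced}. By Schur's lemma this is a scalar $r_n$. Applying the categorical trace we get $r_n\dim_qH_n=\dim_qH_{n+1}$.
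\ep

By a representation of $\HH$ on a Hilbert space $K$ we mean a tuple $s=(s_1,\dots,s_m)$ such that $\sum_is_is_i^*\le1$ and $P(s)=0$ for all $P\in\I$. For a word $\mu$ of length $n$ write $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ and $\xi_\mu=\xi_{\mu_1}\otimes\dots\otimes\xi_{\mu_n}$, and define a contraction
$$
v_n\colon K\to H^{\otimes n}\otimes K,\qquad v_n\zeta=\sum_{|\mu|=n}\xi_\mu\otimes s_\mu^*\zeta.
$$
Since $v_n^*(a\otimes\zeta)=a(s)\zeta$, the range of $v_n$ lies in $H_n\otimes K$, and
\begin{equation}\label{eq:intertwine}
v_{n+1}^*(S_i\otimes1)=s_iv_n^*\ \ \text{on}\ \ H_n\otimes K,\qquad (S_i^*\otimes1)v_{n+1}=v_ns_i^*.
\end{equation}

\begin{lemma}\label{lem:key}
Assume $\HH$ is balanced, $s$ is a representation of $\HH$ and $v_n^*v_n\zeta=\zeta$. Then
$$
\sum_i\rho_i\|(S_i\otimes1)v_n\zeta-v_{n+1}s_i\zeta\|^2\le r_n\|\zeta\|^2-\sum_i\rho_i\|s_i\zeta\|^2.
$$
\end{lemma}

\bp
Put $y_i=(S_i\otimes1)v_n\zeta$. By~\eqref{eq:intertwine} we have $v_{n+1}^*y_i=s_i\zeta$. As $v_{n+1}$ is a contraction,
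$$
\|y_i-v_{n+1}v_{n+1}^*y_i\|^2\le\|y_i\|^2-\|v_{n+1}^*y_i\|^2.
$$
Multiply by $\rho_i$ and sum, using that $\sum_i\rho_i\|y_i\|^2=r_n\|\zeta\|^2$ by~\eqref{eq:balanced}.
\ep

For any subproduct system and $k,n,l\ge0$, put
$$
\delta(k,n,l)=\|(f_{k+n}\otimes1^{\otimes l})(1^{\otimes k}\otimes f_{n+l})-f_{k+n+l}\|,
$$
$$
\eps_n=\sup_l\delta(1,n,l),\qquad\delta_n=\sup_{k,l}\delta(k,n,l).
$$

\begin{definition}
A subproduct system is \textbf{gapped} if $\delta_n\to0$.
\end{definition}

When $\I$ is finitely generated, the $H_n$ are the ground spaces of a frustration-free spin chain, and this is the martingale condition characterizing a spectral gap~\cite{Na,KL}. We will not use this interpretation.

For the Fock representation $s=S$ we write $V_n$ for $v_n$. The operator $V_n$ is zero on $H_N$ for $N<n$ and is the embedding $H_N\to H_n\otimes H_{N-n}$ for $N\ge n$. Therefore
\begin{equation}\label{eq:Fock}
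(S_i\otimes1)V_n\zeta-V_{n+1}S_i\zeta=(f_{n+1}\otimes1^{\otimes l}-f_{n+l+1})(\xi_i\otimes\zeta)\quad\text{for}\quad\zeta\in H_{n+l}.
\end{equation}
The next result is our substitute for the estimates on Jones--Wenzl projections in~\cite{VV} and \cite[Lemma~4.2]{HN1}.

\begin{proposition}\label{prop:estimate}
Assume $\HH$ is balanced. Then $(r_n)_n$ is nonincreasing with limit $\lambda>0$, and
\begin{equation}\label{eq:estimate}
\delta(1,n,l)^2\le C(r_n-r_{n+l}),\quad\text{where}\quad C=\sum_i\rho_i^{-1}.
\end{equation}
Consequently, $\eps_n\to0$ and $\I$ is finitely generated. If $\sup_n\lambda^{-n}d_n<\infty$, then $\HH$ is gapped.
\end{proposition}

\bp
Put $z=f_{n+1}\otimes1^{\otimes l}-f_{n+l+1}$. Lemma~\ref{lem:key} and~\eqref{eq:Fock} give
$$
\sum_i\rho_i\|z(\xi_i\otimes\zeta)\|^2\le(r_n-r_{n+l})\|\zeta\|^2\quad\text{for}\quad\zeta\in H_{n+l}.
$$
Hence $r_n\ge r_{n+l}$. Since $\delta(1,n,l)$ is the norm of $z$ on $H\otimes H_{n+l}$, the Cauchy--Schwarz inequality yields~\eqref{eq:estimate}. As $\sum_iS_iS_i^*=1$ on $H_{n+1}$, we have $\|S_i|_{H_n}\|^2\ge1/m$ for some $i$, so $\lambda\ge\min_i\rho_i/m$.

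For large $n$ we have $\delta(1,n,1)<1$, and therefore $H_{n+2}=(H_{n+1}\otimes H)\cap(H\otimes H_{n+1})$. This means that $\I_{n+2}$ lies in the ideal generated by $\I_{n+1}$.

For the last assertion we use a martingale decomposition as in~\cite{Na}. The projection $1^{\otimes k}\otimes f_{n+l}-f_{k+n+l}$ is the sum of the mutually orthogonal projections
$$
\pi_j=1^{\otimes(k+n-j)}\otimes f_{j+l}-1^{\otimes(k+n-j-1)}\otimes f_{j+l+1},\qquad n\le j<n+k.
$$
Since $f_{k+n}\le1^{\otimes(k+n-j-1)}\otimes f_{j+1}$, we have $\|\pi_j(f_{k+n}\otimes1^{\otimes l})\|\le\delta(1,j,l)$. Thus
$$
\delta_n^2\le\sum_{j\ge n}\eps_j^2\le C\sum_{j\ge n}(r_j-\lambda).
$$
The series converges exactly when the products $\prod_{j<n}(r_j/\lambda)=\lambda^{-n}d_n$ are bounded.
\ep

\begin{example}\label{ex:basic}
(1) A Temperley--Lieb system is defined by one polynomial $P=\sum_ia_iX_iX_{m-i+1}$ with $m\ge2$ and $|a_ia_{m-i+1}|=1$. Define $q\in(0,1]$ by $\sum_i|a_i|^2=q+q^{-1}$. The relations in~\cite[Proposition~1.7]{HN1} give~\eqref{eq:balanced} with $\rho_i=|a_i|^{-2}$ and $d_n=q^{-n}+q^{-n+2}+\dots+q^n$. So the system is gapped if $q<1$. If $q=1$, then $m=2$ and $P$ is proportional to $X_1X_2-zX_2X_1$ for some $z\in\T$.

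(2) For any simply connected semisimple compact Lie group, any $q>0$ and any dominant integral weight $\mu$, the highest weight $G_q$-modules $V_{n\mu}$ form a system with irreducible fibers~\cite{BGN}. By the quantum Weyl dimension formula it is gapped for $q\ne1$.

(3) The irreducible modules over a free unitary quantum group are indexed by words in two letters. The powers of any fixed word define a system with irreducible fibers.

(4) If $(H_n)_n$ and $(H'_n)_n$ have irreducible fibers over $G$ and $G'$, then so do $(H_{kn})_n$ over $G$ and $(H_n\otimes H'_n)_n$ over $G\times G'$. A further construction is given in Example~\ref{ex:cubic}.
\end{example}

\section{Toeplitz and Cuntz--Pimsner algebras of balanced systems}\label{sec:algebras}

As in~\cite{HN1}, we regard the algebra $c$ of convergent sequences as the unital subalgebra of $\TT$ generated by the projections $e_n$, and we put $\gamma(f)(n)=f(n+1)$ for $f\in c$. For a balanced system, $r=(r_n)_n$ belongs to $c$ by Proposition~\ref{prop:estimate}.

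\begin{theorem}\label{thm:relations}
Assume $\HH$ is balanced, for instance, that it has irreducible fibers. Let $P_1,\dots,P_k$ be homogeneous generators of $\I$. Then $\OO$ is the universal unital C$^*$-algebra with generators $s_1,\dots,s_m$ and relations
\begin{equation}\label{eq:O}
P_j(s)=0,\qquad\sum_is_is_i^*=1,\qquad\sum_i\rho_is_i^*s_i=\lambda1.
\end{equation}
The algebra $\TT$ is the universal C$^*$-algebra generated by a unital copy of $c$ and elements $s_1,\dots,s_m$ such that
\begin{equation}\label{eq:T}
fs_i=s_i\gamma(f)\ \ (f\in c),\qquad P_j(s)=0,\qquad\sum_is_is_i^*=1-e_0,\qquad\sum_i\rho_is_i^*s_i=r.
\end{equation}
\end{theorem}

In particular, the $m^2$ relations for $S_i^*S_j$ in~\cite[Theorem~3.4]{HN1} can be replaced by a single linear combination of them.

The following device will be used three times. Let $s$ and $s'$ be $m$-tuples of operators on $K$ and~$K'$, and let $K_n\subset K$ be closed subspaces with $s_iK_n\subset K_{n+1}$ and $s_i^*K_{n+1}\subset K_n$. We call a sequence of isometries $w_n\colon K_n\to K'$ an \emph{asymptotic intertwiner} from $s$ to $s'$ if
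$$
\|s'_iw_n-w_{n+1}s_i|_{K_n}\|\to0\quad\text{and}\quad\|{s'_i}^*w_{n+1}-w_ns_i^*|_{K_{n+1}}\|\to0\quad\text{for all}\quad i.
$$
Let $x$ be a $*$-polynomial of degree zero, that is, a linear combination of words with equally many starred and unstarred letters. Moving $w_n$ through a word one letter at a time, we get
\begin{equation}\label{eq:asymptotic}
\|x(s')w_n-w_nx(s)|_{K_n}\|\to0.
\end{equation}

\bp[Proof of Theorem~\ref{thm:relations}]
The relations hold in $\OO$ and $\TT$. Represent the universal algebra $\tilde\OO$ for~\eqref{eq:O} faithfully on a space $K$. All the operators $v_n$ are isometries. By~\eqref{eq:intertwine} and Lemma~\ref{lem:key}, where the right hand side is now $(r_n-\lambda)\|\zeta\|^2$, they form an asymptotic intertwiner from $s$ to $S\otimes1$, with $K_n=K$. Hence, for $x$ of degree zero,
$$
\|x(s)\|\le\limsup_n\|x(S)|_{H_n}\|=\|x(S)+\K(\F)\|.
$$
Thus the gauge-equivariant surjection $\tilde\OO\to\OO$ is isometric on the fixed point algebra, and therefore it is injective.

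Next, consider any representation of~\eqref{eq:T} on a space $K$ and put $K_n=e_nK$. As $e_{n+1}s_i=s_ie_n$ and $e_0s_i=0$, the subspace $\bigoplus_nK_n$ is reducing. On its complement every $f\in c$ acts as the scalar $\lim_nf(n)$, so there the relations~\eqref{eq:O} hold and the representation factors through $\OO$.

By induction, $v_n^*v_n=1-e_0-\dots-e_{n-1}$. So $v_n$ maps $K_n$ isometrically into $H_n\otimes K_0$. For $\zeta\in K_n$ the right hand side in Lemma~\ref{lem:key} vanishes, whence $(S_i\otimes1)v_n\zeta=v_{n+1}s_i\zeta$. Together with~\eqref{eq:intertwine} and $s_i^*K_0=0$ this shows that $\bigoplus_nv_n|_{K_n}$ is an isometry into $\F\otimes K_0$ intertwining $s_i$, $s_i^*$ and $f\in c$ with $S_i\otimes1$, $S_i^*\otimes1$ and $f\otimes1$. Hence the whole representation factors through~$\TT$.
\ep

\section{Gauge action and compactifications}\label{sec:gauge}

Consider the unital completely positive maps
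$$
\psi_{n,n+k}\colon B(H_n)\to B(H_{n+k}),\qquad\psi_{n,n+k}(y)=f_{n+k}(y\otimes1)f_{n+k}.
$$
For free orthogonal quantum groups, the right hand side of~\eqref{eq:end} below is the algebra of functions on the end compactification~\cite{VV}. The following theorem therefore generalizes \cite[Theorem~4.1]{HN1}, and it includes the case $q=1$ left out there.

\begin{theorem}\label{thm:gauge}
Assume $\eps_n\to0$, as is the case if $\HH$ has irreducible fibers, is balanced, or is gapped. Then
\begin{equation}\label{eq:end}
\TT^{(0)}=\Big\{x\in\ell^\infty\text{-}\bigoplus_nB(H_n):\lim_n\sup_{k\ge0}\|\psi_{n,n+k}(x_n)-x_{n+k}\|=0\Big\}.
\end{equation}
The C$^*$-algebras $\TT$ and $\OO$ are nuclear, and the elements $S_\mu S_\nu^*$ span a dense subspace of $\TT$.
\end{theorem}

\bp
For a bounded sequence $x=(x_n)_n$, put
$$
\Psi_n(x)=\sum_{j<n}x_j+V_n^*(x_n\otimes1)V_n.
$$
The maps $\Psi_n$ are unital and completely positive, they factor through $\bigoplus_{j\le n}B(H_j)$, and the condition in~\eqref{eq:end} says that $\Psi_n(x)\to x$. The element $\Psi_n(x)$ is a linear combination of the operators $S_\mu S_\nu^*$ with $|\mu|=|\nu|$. Indeed, this is clear for the last summand, while $B(H_j)$ is spanned by the operators $S_\mu(1-\sum_iS_iS_i^*)S_\nu^*$ with $|\mu|=|\nu|=j$. This proves the inclusion $\supset$.

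By~\eqref{eq:intertwine} and~\eqref{eq:Fock}, the restrictions of $V_n$ to $K_n=\bigoplus_{N\ge n}H_N$ form an asymptotic intertwiner from $S$ to $S\otimes1$. By~\eqref{eq:asymptotic} we get $\Psi_n(x)\to x$ for all $x$ in a dense subalgebra of $\TT^{(0)}$, hence for all $x\in\TT^{(0)}$. This proves~\eqref{eq:end} and shows that $\TT^{(0)}$ is nuclear. Then $\TT$ is nuclear by~\cite[Theorem~4.5.2]{BO}, and so is its quotient $\OO$.

Finally, if $x\in\TT$ has degree $k>0$ for the gauge action, then $x=\sum_{|\mu|=k}S_\mu(S_\mu^*x)$ with $S_\mu^*x\in\TT^{(0)}$. So $x$ and $x^*$ lie in the closed span of the operators $S_\mu S_\nu^*$.
\ep

Recall that an action $\alpha$ is called reduced if it is injective. For the action on $\OO$ this is proved in~\cite[Proposition~2.6]{HN1} when $G$ is monoidally equivalent to a coamenable quantum group. A version of the ergodicity statement below is proved in~\cite[Section~1]{BGN} with density of the span of the elements $S_\mu S_\nu^*$ as a hypothesis.

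\begin{proposition}
Assume $\HH$ has irreducible fibers. Then the action of $G$ on $\OO^{(0)}$ is ergodic and the action on $\OO$ is reduced.
\end{proposition}

\bp
By averaging, a $G$-invariant element of $\OO^{(0)}$ lifts to a $G$-invariant element of $\TT^{(0)}$. This is a sequence of scalars, which converges by~\eqref{eq:end}. So the action on $\OO^{(0)}$ is ergodic, and averaging over $G\times\T$ defines an invariant state $\omega$ on $\OO$.

Let $s_i$ be the images of the generators in the GNS-representation $\pi_\omega$, with cyclic vector $\Omega$. The form $(a(s)\Omega,b(s)\Omega)$ on $H_n$ is $G$-invariant, so it equals $c_n(a,b)$ for a scalar $c_n$. Computing $\sum_i\rho_i\|s_ia(s)\Omega\|^2$ by~\eqref{eq:O} and by~\eqref{eq:balanced} we get $\lambda c_n=r_nc_{n+1}$. Hence $c_n>0$, and the isometries $w_n(a)=c_n^{-1/2}a(s)\Omega$, $a\in H_n$, satisfy
$$
s_iw_n=t_nw_{n+1}S_i,\quad\text{where}\quad t_n=(\lambda/r_n)^{1/2}\to1.
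$$
Then $w_n^*s_i^*w_{n+1}=t_nS_i^*$. As $\sum_is_is_i^*=1$, it follows that
$$
\sum_i\|s_i^*w_{n+1}a-t_nw_nS_i^*a\|^2=(1-t_n^2)\|a\|^2\quad\text{for}\quad a\in H_{n+1}.
$$
So $(w_n)_n$ is an asymptotic intertwiner from $S$ to $s$, and $\limsup_n\|x(S)|_{H_n}\|\le\|x(s)\|$ for $x$ of degree zero. In other words, $\pi_\omega$ is faithful on $\OO^{(0)}$. The gauge-invariant ideal $\ker\alpha\subset\OO$ is annihilated by $\omega$, hence by $\pi_\omega$. Therefore it meets $\OO^{(0)}$ trivially and must be zero.
\ep

\section{Complexes of cuts}\label{sec:cuts}

This section contains the finite dimensional estimates needed for $K$-theory. The complexes below are pieces of the bar complex of $A$. They play the part of Beilinson's resolution of the diagonal of a projective space~\cite{Be}. All intervals are intervals of integers.

For $N\ge0$ and a finite set $I\subset\Z_+$, whose elements we think of as cuts, put
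$$
W^N_I=H_{j_1}\otimes H_{j_2-j_1}\otimes\dots\otimes H_{N-j_k}\subset H^{\otimes N},\quad\text{where}\quad I\cap[1,N-1]=\{j_1<\dots<j_k\}.
$$
Thus $W^N_\emptyset=H_N$, the cuts outside $[1,N-1]$ have no effect, and $W^N_I\subset W^N_J$ if $I\subset J$. Let $p_I$ be the projection onto $W^N_I$. For a finite set $\Sigma\subset\Z_+$, consider the complex
$$
C^N(\Sigma)=\bigoplus_{I\subset\Sigma}W^N_I,\qquad\partial=\sum_{j\in\Sigma}\partial_j,
$$
graded by $|I|$. Here $\partial_j$ vanishes on $W^N_I$ if $j\in I$, and otherwise it is the embedding $W^N_I\to W^N_{I\cup\{j\}}$ multiplied by $(-1)^{|\{i\in I:i<j\}|}$. We record three properties.

\begin{enumerate}
\item[(a)] If $j\in\Sigma\setminus[1,N-1]$, then $\partial\partial_j^*+\partial_j^*\partial=1$.
\item[(b)] If $\Sigma$ is an interval and $J\cap\Sigma=\emptyset$, then the complex $\bigoplus_{I\subset\Sigma}W^N_{I\cup J}$ with differential $\sum_{j\in\Sigma}\partial_j$ is either contractible as in (a), or is, up to the sign of the differential, the tensor product of a Hilbert space and a complex $C^{N'}(\Sigma')$, where $\Sigma'$ is a translate of $\Sigma$.
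\item[(c)] For $N\ge1$, the adjoint of $C^N([1,N-1])$ is the degree $N$ part of the reduced bar complex of $A$. Its cohomology in degree $k$ is therefore the degree $N$ part of $\Tor^A_{k+1}(\C,\C)$.
\end{enumerate}
Recall that the global dimension of $A$ is the supremum of those $k$ for which $\Tor^A_k(\C,\C)\ne0$. We refer to~\cite{PP} for the homological algebra of graded algebras.

Call a complex of finite dimensional Hilbert spaces \emph{$\kappa$-exact} if every cocycle $\zeta$ has the form $\partial\eta$ with $\|\eta\|\le\kappa\|\zeta\|$. This is equivalent to $|\partial+\partial^*|\ge\kappa^{-1}$. In a single degree, it is implied by the inequality $\partial\partial^*+\partial^*\partial\ge\kappa^{-2}$ in that degree. A diagram chase gives the following.
\begin{enumerate}
\item[(d)] If a subcomplex is $\kappa'$-exact and the quotient by it is $\kappa''$-exact, then the whole complex is $(\kappa'+\kappa''+\|\partial\|\kappa'\kappa'')$-exact.
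\end{enumerate}

\begin{proposition}\label{prop:exact}
Assume $\HH$ is gapped and $A$ has finite global dimension. Then for every sufficiently large $L$ there is $\kappa$ such that $C^N(\Sigma)$ is $\kappa$-exact for all $N$ and all intervals $\Sigma\subset\Z_+$ with $L$ elements.
\end{proposition}

\bp
Let $g$ be the global dimension. By (a) we may assume that $\Sigma\subset[1,N-1]$.

In degrees $k\le g+1$ we use a local estimate in the spirit of Garland~\cite{Ga}. The formula for $\partial$ defines an operator $\tilde\partial$ on $\bigoplus_{I\subset\Sigma}H^{\otimes N}$ with $\tilde\partial\tilde\partial^*+\tilde\partial^*\tilde\partial=L$. If $\zeta=(\zeta_I)_I\in C^N(\Sigma)$ has degree~$k$, then $\partial\zeta=\tilde\partial\zeta$ and $(\partial^*\zeta)_I=p_I(\tilde\partial^*\zeta)_I$. Hence
$$
\|\partial\zeta\|^2+\|\partial^*\zeta\|^2=L\|\zeta\|^2-\sum_{|I|=k-1}\Big\|\sum_{j\in\Sigma\setminus I}\pm(p_{I\cup\{j\}}-p_I)\zeta_{I\cup\{j\}}\Big\|^2.
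$$
For distinct $j,j'\in\Sigma\setminus I$ we have
$$
(p_{I\cup\{j\}}-p_I)(p_{I\cup\{j'\}}-p_I)=p_{I\cup\{j\}}p_{I\cup\{j'\}}-p_I.
$$
This operator is zero if an element of $I$ separates $j$ from $j'$, and otherwise it has norm at most $\delta_{|j-j'|}$. So the term indexed by $I$ is at most $b_L\sum_j\|\zeta_{I\cup\{j\}}\|^2$, where $b_L=1+2(\delta_1+\dots+\delta_L)$. It follows that $\partial\partial^*+\partial^*\partial\ge L-kb_L$ in degree $k$. As $b_L/L\to0$, for large $L$ this is at least $1$ for all $k\le g+1$. Fix such an $L$.

Now let $k\ge g+2$. Put $\diam I=\max I-\min I$ and $\diam\emptyset=-1$, and let $\partial'$ be the part of $\partial$ that preserves the diameter. In degrees $\ge2$ the complex $(C^N(\Sigma),\partial')$ is, up to sign and a shift of the degree by $2$, the direct sum of the complexes
$$
H_a\otimes C^{b-a}([1,b-a-1])\otimes H_{N-b},\qquad a,b\in\Sigma,\quad a<b.
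$$
By (c) it is exact in degree $k$. Since $b-a<L$, only finitely many complexes occur as the middle factor. Hence $\partial'{\partial'}^*+{\partial'}^*\partial'\ge2\beta$ in degree $k$, where $\beta>0$ is independent of $N$, $\Sigma$ and $k$.

For $0<t<1$, let $Z$ act on $W^N_I$ as the scalar $t^{\diam I}$. Then $\|Z\partial Z^{-1}-\partial'\|\le Lt$. For a small~$t$ depending only on $L$ and $\beta$, the Laplacian of $Z\partial Z^{-1}$ is therefore at least $\beta$ in degree $k$. As $\|Z\|\,\|Z^{-1}\|\le t^{-L}$, the original complex is $t^{-L}\beta^{-1/2}$-exact in this degree.
\ep

We will need to slide the interval $\Sigma$ continuously. Given $L\ge2$ and $\theta\in[0,1]$, consider on $C^N([n,n+L])$ the differential
$$
\partial^\theta=(1-\theta)\partial_n+\partial_{n+1}+\dots+\partial_{n+L-1}+\theta\partial_{n+L}.
$$
Let $\kappa_n\le\infty$ be the least constant such that these complexes are $\kappa_n$-exact for all $N$ and $\theta$, and put
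$$
\eta_n=\max\{\delta(1,j,l):n\le j\le n+L,\ l\le L\}.
$$

\begin{corollary}\label{cor:condition}
Assume that either $\HH$ is gapped and $A$ has finite global dimension, or $\HH$ is a Temperley--Lieb system with $q=1$. Then, for some $L\ge2$,
\begin{equation}\label{eq:condition}
\eps_n\to0,\qquad\kappa_n<\infty\ \ \text{for all}\ \ n\ge0,\qquad(\kappa_n+\kappa_{n+1})\eta_n\to0.
\end{equation}
\end{corollary}

\bp
In the first case, choose $L$ so that Proposition~\ref{prop:exact} applies to intervals with $L-1$ elements. Filter the complex according to $I\cap\{n,n+L\}$. The four subquotients are as in (b), with $\Sigma=[n+1,n+L-1]$. By (d) the sequence $(\kappa_n)_n$ is bounded, while $\eps_n$ and $\eta_n$ tend to zero.

In the second case $P=X_1X_2-zX_2X_1$. The unitary $\bigotimes_{j=1}^N\operatorname{diag}(1,z^j)$ carries the spaces $W^N_I$ to those defined by $z=1$, so we may assume that $H_n$ is the $n$th symmetric power of $\C^2$. Take $L=2$. Since $r_n=1+1/(n+1)$, we get $\eps_n\to0$ and $\eta_n=O(1/n)$ from~\eqref{eq:estimate}.

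Consider $C^N(\{k,k+1\})$, where $N=k+l+1$ and $k,l\ge1$. The compression of $p_{\{k\}}$ to $W^N_{\{k+1\}}=H_{k+1}\otimes H_l$ equals
$$
\frac1{l+1}\Big(1+\frac1{k+1}\sum_{i\le k+1<j}(i\,j)\Big),
$$
where $(i\,j)$ denotes a transposition. The sum is a translate of the Casimir operator of $SU(2)$. On the component $H_{N-2t}$ it acts as $(k+1)l-t(N+1-t)$. It follows that
$$
1-\delta(k,1,l)\ge\frac{1-\delta(k,1,l)^2}2=\frac{N}{2(k+1)(l+1)}\ge\frac1{2\min\{k,l\}+2}.
$$
In particular, $W^N_{\{k\}}\cap W^N_{\{k+1\}}=H_N$, and then $W^N_{\{k\}}+W^N_{\{k+1\}}=W^N_{\{k,k+1\}}$ by counting dimensions. As $\delta(k,1,l)$ is the cosine of the angle between the complements of $H_N$ in the two summands, the complex is $(2\min\{k,l\}+2)^{1/2}$-exact.

Now apply (d) to $(C^N([n,n+2]),\partial^\theta)$, taking as the subcomplex the sum over $I\ni n+2$ if $\theta\le1/2$, and the sum over $I\ni n$ if $\theta>1/2$. The coefficients of the differentials of the subcomplex and the quotient lie in $[1/2,1]$, so they can be removed by a uniformly bounded rescaling. By (a) and (b), the subcomplex is $O(1)$-exact, as it corresponds to $l=1$ or $k=1$, and the quotient is $O(\sqrt{n+1})$-exact. Hence $\kappa_n=O(\sqrt{n+1})$.
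\ep

\section{K-theory}\label{sec:K}

We use the equivariant $KK$-theory of Baaj and Skandalis~\cite{BS}.

\begin{theorem}\label{thm:KK}
Assume $G$ is a compact quantum group, $\HH$ is a gapped $G$-equivariant subproduct system and $A$ has finite global dimension. Then the unital embedding $\iota\colon\C\to\TT$ is a $KK^G$-equivalence. The same is true for every $G$-equivariant subproduct system satisfying~\eqref{eq:condition} for some $L\ge2$.
\end{theorem}

By Proposition~\ref{prop:estimate}, the theorem applies to every system with irreducible fibers such that $A$ has finite global dimension and $\sup_n\lambda^{-n}\dim_qH_n<\infty$. As in the work of Pimsner~\cite{Pi} and Arici--Kaad~\cite{AK}, the inverse of $\iota$ will come from a resolution of the vacuum by copies of the Fock space. The homotopy will be provided by the sliding intervals of the previous section.

It is convenient to use the language of Paschke duality~\cite{Pa}. By a \emph{bimodule} we mean a countably generated $G$-equivariant Hilbert $\TT$-module with a covariant unital representation of~$\TT$. A \emph{morphism} is a $G$-invariant adjointable operator that commutes with the left action up to compact operators, taken modulo compact operators. The phase of an invertible morphism~$F$ defines a Kasparov cycle, and thereby a class $[F]\in KK^G(\TT,\TT)$. This class is additive under direct sums and compositions, and it is zero if $F$ is a unitary commuting exactly with the left action.

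We also allow as objects the ranges of projections in this category. For an automorphism $z$ of such an object, we define $[z]$ by extending $z$ by the identity on the complement. If $F$ is an isomorphism from the range of $p$ to the range of $p'$, and $z$ is an automorphism of the latter, then
\begin{equation}\label{eq:conjugation}
[F^{-1}zF]=[z],
\end{equation}
as one sees by conjugating with $\left(\begin{smallmatrix}1-p&F^{-1}\\F&1-p'\end{smallmatrix}\right)$.

The only such object that we need, apart from its direct sums with bimodules, is
$$
M_\emptyset=\ell^2(\Z_+)\otimes\TT\subset\ell^2(\Z)\otimes\TT,
$$
where $S_i$ acts on the ambient module as the tensor product of the forward shift and $S_i$.

\begin{lemma}\label{lem:shift}
The backward shift on $\ell^2(\Z_+)$ defines an automorphism $\sigma$ of $M_\emptyset$, and $[\sigma]=1$.
\end{lemma}

\bp
The left action on $\ell^2(\Z)\otimes\TT=L^2(\T)\otimes\TT$ factors through the equivariant homomorphism $\TT\to C(\T)\otimes\TT$, $S_i\mapsto z\otimes S_i$. The backward shift, extended by the identity to $\ell^2(\Z)$, commutes with $C(\T)$ modulo compact operators and has index $1$. Since the index is an isomorphism $KK(C(\T),\C)\to\Z$, the corresponding class is that of evaluation at $1$. Composing this evaluation with $\TT\to C(\T)\otimes\TT$ gives the identity map.
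\ep

\bp[Proof of Theorem~\ref{thm:KK}]
By Corollary~\ref{cor:condition} we can fix $L$ satisfying~\eqref{eq:condition}.

\smallskip
\emph{Step 1: the modules.} For a nonempty finite set $I\subset\Z_+$ with maximum $j$, put $B_I=W^j_I$ and $B'_I=\bigoplus_{N<j}W^N_I$. Put also $B_\emptyset=\C$ and $B'_\emptyset=0$. Consider the finitely generated projective equivariant Hilbert $\TT$-modules
$$
E_I=(B_I\otimes\TT)\oplus(B'_I\otimes e_0\TT),\quad\text{so that}\quad E_I\otimes_\TT\F=(B_I\otimes\F)\oplus B_I'=\bigoplus_{N\ge0}W^N_I.
$$
As $\K(\F)\subset\TT$, the adjointable maps $E_I\to E_J$ correspond isometrically to those operators $\bigoplus_NW^N_I\to\bigoplus_NW^N_J$ whose corner $B_I\otimes\F\to B_J\otimes\F$ is a matrix over $\TT$. For $\partial_j$ this corner is, up to sign, an embedding tensored with $1$ if $j<\max I$, and an operator $1\otimes V_k$ otherwise. So the $\partial_j$ are invariant adjointable maps, and all norms can be computed on the spaces $W^N_I$.

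Define contractions $\Lambda_i\colon W^N_I\to W^{N+1}_{I+1}$ by
\begin{equation}\label{eq:Lambda}
\Lambda_i\zeta=p_{I+1}(\xi_i\otimes\zeta)=(f_{a+1}\otimes1)(\xi_i\otimes\zeta),\quad\text{where}\quad a=\min(I\cup\{N\}).
\end{equation}
For $\emptyset\ne J\subset[0,L]$, put
$$
M_J=\bigoplus_{n\ge-\min J}E_{J+n}=(Y_J\otimes\TT)\oplus(Y'_J\otimes e_0\TT),\qquad Y_J=\bigoplus_nB_{J+n},\quad Y'_J=\bigoplus_nB'_{J+n}.
$$
Collect the summands $W^N_{J+n}$ of $Y_J$ and $Y'_J$ according to the value of $b=N-n-\min J$. They add up to $\F\otimes W^b_{J-\min J}$ if $b\ge0$, and to $\F$ if $b<0$. In both cases $\Lambda_i$ acts as $S_i$ on the factor $\F$. Hence $S_i\mapsto\Lambda_i$ defines covariant representations of $\TT$ on $Y_J$ and $Y'_J$. This makes $M_J$ a bimodule, which depends on $J$ only up to translation. On every $M_J$, including $M_\emptyset=\bigoplus_{n\ge0}E_\emptyset$, the action of $S_i$ is given by~\eqref{eq:Lambda}.

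Let $M=\bigoplus_{J\subset[0,L]}M_J=M^+\oplus M^-$, where $M^+$ corresponds to even $|J|$. We refer to the sum of the terms with a given $n$ as the $n$th block. The finitely many blocks with $n<0$ are negligible modulo compact operators. For $n\ge0$ the $n$th block is $\bigoplus_{I\subset[n,n+L]}E_I$. It carries the odd self-adjoint operator $D^\theta_n=\partial^\theta+(\partial^\theta)^*$, and $|D^\theta_n|\ge\kappa_n^{-1}$. Define $F_\theta\colon M^+\to M^-$ to be $\sgn D^\theta_n$ on the $n$th block for $n\ge0$, and zero on the other blocks.

\smallskip
\emph{Step 2: the commutators.} We claim that, uniformly in $\theta$,
\begin{equation}\label{eq:commutator}
\|(\sgn D^\theta_{n+1})\Lambda_i-\Lambda_i\sgn D^\theta_n\|\to0.
\end{equation}
Let $\Pi$ be the projection acting as $f_N$ on every $W^N_I$. It commutes with $D^\theta_n$. By~\eqref{eq:Lambda}, its commutator with $\Lambda_i$ has norm at most $\sup_{j\ge n}\eps_j$ on the $n$th block. The operator $\Pi\Lambda_i\Pi$ acts as $S_i$ on every copy of $H_N$, so it intertwines $D^\theta_n$ and $D^\theta_{n+1}$ exactly. It remains to consider $\Lambda=(1-\Pi)\Lambda_i(1-\Pi)$.

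Since $p_{I+1}\le1\otimes p_I$, we have $\Lambda_i\partial_j^*=\partial_{j+1}^*\Lambda_i$. Next, let $\zeta\in W^N_I$ and let $a$ be as in~\eqref{eq:Lambda}. The vector $(\Lambda_i\partial_j-\partial_{j+1}\Lambda_i)\zeta$ is zero unless $j<a$, in which case it equals
$$
\pm(f_{j+1}\otimes1-f_{a+1}\otimes1)(\xi_i\otimes\zeta)
$$
and has norm at most $\delta(1,j,a-j)\|\zeta\|$. If $I\ne\emptyset$, then $a-j\le L$. As $1-\Pi$ vanishes on the summand $I=\emptyset$, we get $\|D^\theta_{n+1}\Lambda-\Lambda D^\theta_n\|\le(L+1)\eta_n$. The principal value formula $\sgn D=\frac1\pi\int_{\mathbb R}(D+it)^{-1}dt$ and the resolvent identity now give
$$
\|(\sgn D^\theta_{n+1})\Lambda-\Lambda\sgn D^\theta_n\|\le(L+1)\eta_n\max\{\kappa_n,\kappa_{n+1}\},
$$
which proves~\eqref{eq:commutator}.

Thus every $F_\theta$ is an invertible morphism. Its blocks are norm continuous in $\theta$. So the family $(F_\theta)_\theta$ is strictly continuous, and its commutators with elements of $\TT$ are norm continuous families of compact operators. It can therefore be used to define homotopies of Kasparov cycles.

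\smallskip
\emph{Step 3: the homotopy.} At $\theta=0$ the last cut is absent from the differential, and at $\theta=1$ the first one is. Hence
$$
F_0=F_{\mathrm l}\oplus F',\qquad F_1=F_{\mathrm r}\oplus F'',
$$
where $F_{\mathrm l}$, $F'$, $F_{\mathrm r}$ and $F''$ act on the sums of the $M_J$ over $J\not\ni L$, $J\ni L$, $J\not\ni0$ and $J\ni0$, respectively. The sum over $J\ni0$ has no blocks with $n<0$, and the case $j<a$ of Step~2 never occurs on it. So $F''$ is a unitary commuting with $\TT$, and $[F'']=0$.

Define an even automorphism $\tau=\tau_+\oplus\tau_-$ of $M$ as follows. On $M_\emptyset$ it is $\sigma$. If $J\ne\emptyset$ and $L\notin J$, it is the identification $M_J=M_{J+1}$. If $L\in J$, it is the identification $M_J=M_{J-\min J}$. By Lemma~\ref{lem:shift} we have $[\tau_+]=1$ and $[\tau_-]=0$.

For $n\ge1$, the map $\tau$ identifies the part $J\not\ni L$ of the $n$th block with the part $J\not\ni0$ of the $(n-1)$th block. Both equal $\bigoplus_{I\subset[n,n+L-1]}E_I$, and the respective differentials $\partial^0$ and $\partial^1$ both equal $\partial_n+\dots+\partial_{n+L-1}$. Hence $\tau_-^{-1}F_{\mathrm r}\tau_+=F_{\mathrm l}$. Moreover, $\tau$ is an isomorphism of bimodules from the sum over $J\ni L$ onto the sum over $J\ni0$. Consider now the homotopy of automorphisms
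$$
z_\theta=\tau_+^{-1}F_\theta^*\tau_-F_0
$$
of $M^+$. We have just seen that $[z_1]=[F']-[F'']=[F']$. On the other hand, $[z_0]=[\tau_-]-[\tau_+]$ by~\eqref{eq:conjugation}. Therefore
\begin{equation}\label{eq:identity}
[F']=-1\quad\text{in}\quad KK^G(\TT,\TT).
\end{equation}

\smallskip
\emph{Step 4: factoring through $\C$.} The differential defining $F'$ does not change $\max I$. Hence $F'=(y\otimes1)\oplus(y'\otimes1)$ for operators $y$ and $y'$ from the even to the odd parts of the Hilbert spaces $\bigoplus_{J\ni L}Y_J$ and $\bigoplus_{J\ni L}Y'_J$. Their blocks are finite dimensional, so by~\eqref{eq:commutator} they define classes $[y],[y']\in KK^G(\TT,\C)$, and
\begin{equation}\label{eq:factor}
[F']=[y]\otimes_\C[\iota]+[y']\otimes_\C[e_0\TT].
\end{equation}

Since $E_{I\cup\{0\}}=E_I$, the zeroth block of $F''$ shows that $\sum_{I\subset[1,L]}(-1)^{|I|}[E_I]=0$ in $KK^G(\C,\TT)$. By property (a) of Section~\ref{sec:cuts}, in the representation ring of $G$ we have $\sum_{I\subset\Sigma}(-1)^{|I|}[W^N_I]=0$ whenever $\Sigma\not\subset[1,N-1]$. Using this for $\Sigma=[1,L]$ and then for $\Sigma=[1,N]$, $N\ge1$, we get
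$$
\sum_{I\subset[1,L]}(-1)^{|I|}[B'_I]=\sum_{N=0}^{L-1}\sum_{\substack{I\subset[1,L]\\I\not\subset[1,N]}}(-1)^{|I|}[W^N_I]=-\sum_{N=0}^{L-1}\sum_{I\subset[1,N]}(-1)^{|I|}[W^N_I]=-1.
$$
It follows that $[e_0\TT]=\chi\otimes_\C[\iota]$, where $\chi=\sum_{I\subset[1,L]}(-1)^{|I|}[B_I]$. By~\eqref{eq:identity} and~\eqref{eq:factor},
$$
-([y]+[y']\otimes_\C\chi)\otimes_\C[\iota]=1\quad\text{in}\quad KK^G(\TT,\TT).
$$

Finally, $[\iota]\otimes_\TT[y]$ is the equivariant index of $y$. Only the blocks with $n<0$ contribute to it. Writing $N=n+L$, we find that it equals
$$
\sum_{N=0}^{L-1}\ \sum_{N\in I\subset[0,N]}(-1)^{|I|}[W^N_I]=-1,
$$
because for $N\ge1$ the sets with and without $0$ cancel. So $[\iota]$ is invertible on both sides.
\ep

Denote by $h(t)=\sum_n(\dim H_n)t^n$ the Hilbert series of $A$. Note that a $G$-equivariant system is also $G\times\T$-equivariant, with $\T$ acting by gauge automorphisms.

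\begin{corollary}\label{cor:converse}
Let $\HH$ be a $G$-equivariant subproduct system.
\begin{enumerate}
\item If $\iota$ is a $KK^\T$-equivalence, in particular under the assumptions of Theorem~\ref{thm:KK}, then $p=1/h$ is a polynomial and
$$
K_0(\OO)\cong\Z/p(1)\Z,\qquad K_1(\OO)\cong\begin{cases}\Z,&\text{if}\ \ p(1)=0,\\0,&\text{otherwise}.\end{cases}
$$
\item If $\HH$ is gapped and $A$ is Koszul, then $\iota$ is a $KK^{G\times\T}$-equivalence if and only if $A$ has finite global dimension.
\end{enumerate}
\end{corollary}

\bp
(1) By assumption $[e_0]=p(t)[1]$ in $K_0^\T(\TT)$ for a Laurent polynomial $p$. The graded dimension of $E\otimes_\TT\F$ defines a $\Z[t,t^{-1}]$-linear map $K^\T_0(\TT)\to\Z((t))$. It sends $[e_0]$ to $1$ and $[1]$ to $h$, so $ph=1$ and $p$ is a polynomial. Forgetting the action, we have $K_0(\TT)=\Z[1]$, $K_1(\TT)=0$ and $[e_0]=p(1)[1]$. The six-term exact sequence gives the result.

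(2) One implication is Theorem~\ref{thm:KK}. For a Koszul algebra we have $$1/h(t)=\sum_k(-t)^k\dim\Tor^A_k(\C,\C),$$ see~\cite[Chapter~2]{PP}, so the other implication follows from (1).
\ep

\begin{example}
A Temperley--Lieb polynomial has leading monomial $X_mX_1$, which does not overlap itself. By Anick's resolution~\cite{Ani}, $A$ has global dimension $2$ and $p(t)=1-mt+t^2$. So Theorem~\ref{thm:KK} and Corollary~\ref{cor:condition} cover all Temperley--Lieb systems, and we recover the $KK$-equivalences of~\cite{HN1,HN2}. Similarly, for $q>0$, $q\ne1$, the relations $X_iX_j=qX_jX_i$ ($i<j$) define a gapped system of global dimension $m$, and $\iota$ is a $KK^{SU_q(m)}$-equivalence.

On the other hand, the even part $(H_{2n})_n$ of a Temperley--Lieb system has irreducible fibers and Hilbert series $(1+t)/(1-(m^2-2)t+t^2)$. For it $\iota$ is not a $KK^\T$-equivalence, so the homological assumption in Theorem~\ref{thm:KK} cannot be omitted.
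\end{example}

\begin{example}\label{ex:cubic}
Let $\sum_ia_iX_iX_{m-i+1}$ be a Temperley--Lieb polynomial with $q<1$ and fibers~$H_n$. Consider the system $(H'_n)_n$ defined by the cubic relations
$$
\sum_{i=1}^ma_iX_iX_kX_{m-i+1}=0,\qquad1\le k\le m.
$$
Separating the odd and even tensor factors identifies $H'_n$ with $H_{\lceil n/2\rceil}\otimes H_{\lfloor n/2\rfloor}$. So the new system is balanced, with $r'_n=r_{\lfloor n/2\rfloor}$, and it is gapped by Proposition~\ref{prop:estimate}. If the $H_n$ are irreducible over $G$, and $(u_{ij})_{i,j}$ is the representation on $H$, then the $H'_n$ are irreducible comodules over $(\C[G]\otimes\C[G])\rtimes\Z/2\Z$. Here the group-like generator $w$ of $\Z/2\Z$ implements the flip, and the representation on $H$ is $((u_{ij}\otimes1)w)_{i,j}$.

The number of words of length $n$ avoiding the leading monomials $X_mX_kX_1$ equals $\dim H'_n$, so the relations form a Gr\"obner basis. The only overlap is $X_m^2X_1^2$, and there are no longer Anick chains. Hence the global dimension is $3$ and $p(t)=1-mt+mt^3-t^4$. We conclude that the Toeplitz algebra is nuclear and equivariantly $KK$-equivalent to $\C$, and that $K_0(\OO)\cong K_1(\OO)\cong\Z$ for every $m\ge2$.
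\end{example}

\begin{remark}
We do not know whether $\iota$ is a $KK^G$-equivalence for every system with irreducible fibers and finite global dimension. The remaining case is that of unbounded $\lambda^{-n}\dim_qH_n$. Theorems~\ref{thm:relations} and~\ref{thm:gauge} still apply to it, but there we have verified~\eqref{eq:condition} only for the Temperley--Lieb systems.
\end{remark}

\begin{thebibliography}{BGN}

\bibitem[An]{An} A. Andersson, \emph{Berezin quantization of noncommutative projective varieties}, arXiv:1506.01454.

\bibitem[Ani]{Ani} D. J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. \textbf{296} (1986), 641--659.

\bibitem[AG]{AG} F. Arici and Y. Ge, \emph{Quadratic subproduct systems, free products, and their C$^*$-algebras}, preprint (2025).

\bibitem[AK]{AK} F. Arici and J. Kaad, \emph{Gysin sequences and $SU(2)$-symmetries of C$^*$-algebras}, Trans. London Math. Soc. \textbf{8} (2021), 440--492.

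\bibitem[Ar]{Ar} W. Arveson, \emph{Subalgebras of C$^*$-algebras. III. Multivariable operator theory}, Acta Math. \textbf{181} (1998), 159--228.

\bibitem[BS]{BS} S. Baaj and G. Skandalis, \emph{C$^*$-alg\`ebres de Hopf et th\'eorie de Kasparov \'equivariante}, $K$-Theory \textbf{2} (1989), 683--721.

\bibitem[Be]{Be} A. A. Beilinson, \emph{Coherent sheaves on $\mathbf P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BM]{BM} B. V. R. Bhat and M. Mukherjee, \emph{Inclusion systems and amalgamated products of product systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010), 1--26.

\bibitem[BGN]{BGN} S. Bhattacharjee, O. Giselsson and S. Neshveyev, \emph{Cartan subproduct systems}, arXiv:2512.17690.

\bibitem[BO]{BO} N. P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math., vol.~88, Amer. Math. Soc., 2008.

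\bibitem[Ga]{Ga} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) \textbf{97} (1973), 375--423.

\bibitem[HN1]{HN1} E. Habbestad and S. Neshveyev, \emph{Subproduct systems with quantum group symmetry}, arXiv:2111.10911.

\bibitem[HN2]{HN2} E. Habbestad and S. Neshveyev, \emph{Subproduct systems with quantum group symmetry. II}, arXiv:2212.08512.

\bibitem[KL]{KL} M. J. Kastoryano and A. Lucia, \emph{Divide and conquer method for proving gaps of frustration free Hamiltonians}, arXiv:1705.09491.

\bibitem[Na]{Na} B. Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Comm. Math. Phys. \textbf{175} (1996), 565--606.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol.~20, Soc. Math. France, 2013.

\bibitem[Pa]{Pa} W. L. Paschke, \emph{$K$-theory for commutants in the Calkin algebra}, Pacific J. Math. \textbf{95} (1981), 427--434.

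\bibitem[Pi]{Pi} M. V. Pimsner, \emph{A class of C$^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Free probability theory, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, 189--212.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, Univ. Lecture Ser., vol.~37, Amer. Math. Soc., 2005.

\bibitem[SS]{SS} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.

\bibitem[VV]{VV} S. Vaes and R. Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem[Vi]{Vi} A. Viselter, \emph{Cuntz--Pimsner algebras for subproduct systems}, Internat. J. Math. \textbf{23} (2012), 1250081.

\bibitem[Vo]{Vo} C. Voigt, \emph{The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. \textbf{227} (2011), 1873--1913.

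\end{thebibliography}

\end{document}
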